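\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cR{\mathcal{R}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\Z[1]{\mathbb{Z}_{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Vect}{Vec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
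\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Fusion categories tensor generated by an object with simple or weakly group-theoretical even part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cC$ be a fusion category $\otimes$-generated by an object $X$ of any dimension, and let $\cA$ be the subcategory generated by $X\otimes X^*$. We show that $\cC$ is weakly group-theoretical whenever $\cA$ is, and that $\cC$ is a cyclic extension of $\cA^{\boxtimes N}$ whenever $\cA$ is simple, and neither pointed nor Fibonacci. This describes the fusion categories generated by an object of dimension $2$, and the unitary ones generated by an object of dimension $\sqrt5$ or $1+2\cos(2\pi/7)$. The main step is to prove that weakly group-theoretical subcategories of a fusion category always generate a weakly group-theoretical subcategory.
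\end{abstract}

\section{Introduction}\label{sec:intro}

A fusion category $\cC$ that is $\otimes$-generated by an object $X$ contains the subcategory generated by $X\otimes X^*$, which we call the \emph{even part} of $X$. When $X$ is small, the classification of subfactors tells us what the even part is. The category $\cC$ can be much larger, and the problem is to recover it.

Edie-Michell solved this problem for objects of dimension less than $2$ whose even part is the whole adjoint subcategory \cite{EM1}. In \cite{EM2} he dropped this condition for unitary categories and the single dimension $\frac{1+\sqrt5}{2}$. There the even part is the Fibonacci category, and the answer consists of the twisted wreath products
\[ \operatorname{Fib}^{\boxtimes N}\overset{\omega}{\rtimes}\Z{NM}\qquad\text{and}\qquad \mathcal{TT}_3^{\boxtimes N}\overset{\omega}{\rtimes}\Z{2NM},\]
where $\mathcal{TT}_3$ is the exceptional quotient of $\operatorname{Fib}*\operatorname{Fib}$ from \cite{IMP,Liu}. Recently He and Liu classified the fusion categories generated by copies of $\operatorname{Fib}$, without assuming unitarity, by unions of ADE diagrams \cite{HL}. Their work corrects an intermediate lemma of \cite{EM2}. The two families above correspond to unions of copies of $A_1$ and of $A_2$. In dimension $2$ there are results for self-dual generators, under further hypotheses \cite{BN,NR}, and for weakly integral braided categories whose simple objects all have dimension at most $2$ \cite{NP}.

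Our main result places no condition on the dimension of the generator, and assumes neither unitarity nor any commutativity.

\begin{theorem}\label{thm:main}
Let $\cC$ be a fusion category $\otimes$-generated by an object $X$ with even part $\cA$.
\begin{enumerate}
\item[(1)] The category $\cC$ is weakly group-theoretical if and only if $\cA$ is.
\item[(2)] Suppose $\cA$ is simple, not pointed, and has at least three simple objects. Then $\cC$ is a cyclic extension of $\cA^{\boxtimes N}$ for some $N$. If moreover $X\cong f\otimes g$ with $f\in\cA$ and $g$ invertible, then $\cC$ is monoidally equivalent to
\[ \cA^{\boxtimes N}\overset{\omega}{\rtimes}\Z{NM}\quad\text{where } M\in\mathbb N\text{ and }\omega\in H^3(\Z{NM},\mathbb C^\times),\]
for an action whose generator permutes the $N$ factors cyclically.
\end{enumerate}
\end{theorem}

A non-pointed fusion category with two simple objects has Fibonacci fusion rules \cite{Os}. So the case left out of part (2) is the one treated in \cite{EM2,HL}, and no other non-pointed simple category has an analogue of $\mathcal{TT}_3$. Theorem~\ref{thm:main} also carries the classification by dimension to $2$ and beyond.

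\begin{theorem}\label{thm:small}
Let $\cC$ be a fusion category $\otimes$-generated by an object of dimension $d$, where
\[ 2\le d<\frac{1+\sqrt5}{\sqrt2}\qquad\text{and}\qquad d\neq\frac{\sqrt3+\sqrt7}{2}.\]
If $d>2$, assume that $\cC$ is unitary. Then one of the following holds.
\begin{enumerate}
\item[(1)] We have $d=2$ or $d=\sqrt5$, and $\cC$ is Morita equivalent to a group extension of a pointed category with pointed centre.
\item[(2)] We have $d=1+2\cos(2\pi/7)$, and $\cC\simeq\cA^{\boxtimes N}\overset{\omega}{\rtimes}\Z{NM}$ as in Theorem~\ref{thm:main}, where $\cA$ is $PSU(2)_5$ or $PSU(3)_4$. Each such product is $\otimes$-generated by an object of this dimension.
\end{enumerate}
\end{theorem}

As in \cite{EM2}, the proof comes down to understanding finite quotients of free products. Most of our work goes into the following statement.

\begin{theorem}\label{thm:join}
In any fusion category, the subcategory generated by two weakly group-theoretical fusion subcategories is weakly group-theoretical.
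\end{theorem}

The two subcategories are not assumed to commute or to give a factorisation. We prove the theorem in the Drinfeld centre. There we single out certain Tannakian subcategories, and show by a ping-pong argument that any two of them centralise each other. This lets us form a kind of Galois closure of an \'etale algebra.

\begin{rmk}
Theorem~\ref{thm:join} depends on the classification of finite simple groups, through \cite{FS,GTT,Ze}. Part (1) of Theorem~\ref{thm:small} is a description up to Morita equivalence rather than a list. A list for $d=2$ would have to contain $\Vect_G^\omega$ for every $2$-generated finite group $G$. We do not settle the dimension $\frac{\sqrt3+\sqrt7}{2}$, where the even part is neither simple nor weakly group-theoretical.
\end{rmk}

The paper is organised as follows. Section~\ref{sec:prelim} collects background. Section~\ref{sec:red} reduces Theorem~\ref{thm:main} to two statements about generated subcategories. We prove the statement about simple categories in Section~\ref{sec:simple}, and Theorem~\ref{thm:join} in Section~\ref{sec:wgt}. Section~\ref{sec:class} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:small}.

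\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb C$, and use \cite{EGNO} as a general reference. Subcategories are fusion subcategories, and $\dim$ denotes Frobenius--Perron dimension. We often write tensor products by juxtaposition, and $Y\subset Z$ means that $Y$ is a summand of $Z$. Expressions such as $\cD X$ and $X^*\cD X$ are understood to be closed under summands. We write $\ad(\cC)$ for the adjoint subcategory, which is the trivial component of the universal grading.

\subsection*{Simple and weakly group-theoretical categories}

A fusion category is \emph{simple} if it has no subcategories other than $\Vect$ and itself.

\begin{dfn}
A fusion category is \emph{strongly simple} if it is simple, not pointed, and has at least three simple objects.
\end{dfn}

An example is $\Rep(S)$ for a non-abelian finite simple group $S$. A Deligne product of strongly simple categories has no non-trivial invertible objects or gradings. Each of its non-trivial subcategories contains one of the factors, as one sees by considering $xx^*$ for a simple object $x\neq\one$.

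A fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent one. This class is closed under subcategories, images of tensor functors, Deligne products, centres, group extensions and Morita equivalence \cite[Proposition 4.1]{ENO}.

\subsection*{Semi-direct products}

Given a categorical action of $G$ on $\cD$, we write $\cD\overset{\omega}{\rtimes}G$ for the semi-direct product with associator twisted by $\omega\in H^3(G,\mathbb C^\times)$. By Galindo \cite[Theorem 4.1]{Ga}, a $G$-extension of $\cD$ with an invertible object in each component has this form, with $G$ acting by conjugation with those objects.

\subsection*{\'Etale algebras}

Let $\cZ$ be a non-degenerate braided fusion category with braiding $c$. By an \emph{algebra} or \emph{subalgebra} in $\cZ$ we mean a connected \'etale one. Homomorphisms between such algebras are embeddings. We write $\cZ_L$ for the fusion category of right $L$-modules, where a module $r$ is made into a bimodule using $c_{r,L}^{-1}$. We write $\cZ(L)\subseteq\cZ_L$ for the non-degenerate braided category of local modules. We need three standard facts.

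\begin{itemize}
\item[(E1)] The algebras $M\supseteq L$ are the algebras in $\cZ(L)$, and $\cZ(L)(M)=\cZ(M)$. For $Y\in\cZ(L)$, the free module $Y\otimes_LM$ is local exactly when $Y$ centralises $M$. We have $\dim\cZ_L=\dim\cZ/\dim L$ and $\dim\cZ(L)=\dim\cZ/(\dim L)^2$. The centre of $\cZ_L$ is $\cZ\boxtimes\cZ(L)^{\rm rev}$. See \cite[Section 3]{DMNO}. In particular, $\cZ$ is weakly group-theoretical if and only if $\cZ_L$ is.
\item[(E2)] The map $K\mapsto\cZ(K)_M$ is an anti-isomorphism from the lattice of subalgebras of $M$ to the lattice of subcategories of $\cZ_M$ containing $\cZ(M)$. This is \cite[Theorem 4.10]{DMNO} applied to $\cZ_M$.
\item[(E3)] For $G\le\Aut(L)$, the functor $V\mapsto(V\otimes L)^G$ identifies $\Rep(G)$ with a Tannakian subcategory of $\cZ(L^G)$, whose regular algebra $\Fun(G)$ is $L$. The category $\cZ(L^G)_L$ is a $G$-extension of $\cZ(L)$. Conversely, every Tannakian subcategory arises in this way from its regular algebra. See \cite{Ki} and \cite[Section 4.4]{DGNO}.
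\end{itemize}

An embedding $K\to L$ is \emph{Galois} if its image is $L^G$ for some $G$. This includes isomorphisms. A \emph{tower} is a composite of Galois embeddings.

If $\Rep(G)\subseteq\cZ$ is a maximal Tannakian subcategory, then $\cZ(\Fun(G))$ is called the \emph{core} of $\cZ$. By maximality it has no non-trivial $G$-stable Tannakian subcategory.

\begin{theorem}[{\cite[Theorem 1.1]{Na}}]\label{thm:core}
If $\cZ$ is weakly group-theoretical, then its core is pointed, or is the Deligne product of a pointed category and an Ising category.
\end{theorem}

\subsection*{Weakly subnormal subgroups}

We write $\Fit(G)$ for the Fitting subgroup of a finite group $G$, and $O_p(G)$ for its largest normal $p$-subgroup.

\begin{lemma}\label{lem:group}
Let $G$ be a finite group with $O_p(G)=1$. Let $V\neq1$ be an abelian $p$-subgroup that is subnormal in every proper subgroup containing it. Then there is $t\in G$ such that $V\cap K^{t}=V\cap K^{t^{-1}}=1$ for every subgroup $K$ in which $V$ is subnormal.
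\end{lemma}
\begin{proof}
By Wielandt's zipper lemma \cite[Theorem 2.9]{Is}, the group $V$ lies in a unique maximal subgroup $M$, and $V\le O_p(M)$. Every $K$ as in the statement lies in $M$.

Guralnick, Tong-Viet and Tracey, building on \cite{BBGT}, have classified the groups with such a \emph{weakly subnormal} $p$-subgroup. We need only the following consequence: either $O_p(M)$ is a Sylow subgroup of $G$, or $p=2$ and $M$ has a central involution. The first alternative holds if $G$ is $p$-solvable or $p$ is odd \cite[Theorem 1 and Remark 1.1]{GTT}. The remaining groups are listed in \cite[Theorem 2]{GTT}. In cases (vi)--(viii) of that list, where the socle is $\mathrm L_2(q)$ with $q$ odd or $\mathrm L_3(3)$, the group $M$ is an involution centraliser. In the other cases it is a Sylow normaliser.

In the first alternative put $Z=Z(O_p(M))$. Zenkov \cite{Ze} proved that for an abelian subgroup $A$ and a nilpotent subgroup $B$ of a finite group $G$, there is $t$ with $A\cap B^t\le\Fit(G)$. Taking $A=Z$ and $B=O_p(M)$ gives $Z\cap M^t=1$. In the second alternative let $Z$ be generated by the central involution. The Baer--Suzuki theorem gives $t$ such that $\langle Z,Z^t\rangle$ is not a $2$-group, and again $Z\cap M^t=1$.

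In both cases $Z\trianglelefteq M$, and $ZV$ is an abelian $p$-group. For $1\ne v\in ZV$ the subgroup $C_G(v)$ is proper and contains $V$, so it lies in $M$. If also $v\in M^s$, then $v$ centralises a non-trivial element of the $p$-group $Z^s$, and hence $Z\cap M^{s^{-1}}\neq1$. Taking $s=t^{-1}$ shows that $ZV\cap M^{t^{-1}}=1$. Taking $s=t$ then shows that $ZV\cap M^t=1$.
\end{proof}

\section{Initial reduction of classification}\label{sec:red}

To determine $\ad(\cC)$ we look for a canonical subcategory that is preserved by $X$. We use two observations.

\begin{lemma}\label{lem:transport}
\begin{enumerate}
\item[(1)] Let $\bigoplus\cC_{ij}$ be a multifusion category, $\cD\subseteq\cC_{ii}$ a subcategory, and $Z\in\cC_{ij}$ a non-zero object with $ZZ^*\in\cD$. Then $Z^*\cD Z$ is a subcategory of $\cC_{jj}$ that is Morita equivalent to $\cD$.
\item[(2)] If $X$ $\otimes$-generates $\cC$ and a subcategory $\cD$ satisfies $X^*\cD X\subseteq\cD$, then $\ad(\cC)\subseteq\cD$.
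\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the categories $\cD$, $\cD Z$, $Z^*\cD$ and $Z^*\cD Z$ form an indecomposable multifusion category. For (2), each simple $Y$ is a summand of some $X^n$, and $Y^*Y\subset (X^*)^nX^n\in\cD$.
\end{proof}

\begin{prop}\label{prop:red1}
Suppose $\cC$ has a largest weakly group-theoretical subcategory $\cD$. Then Theorem~\ref{thm:main}(1) holds for $\cC$.
\end{prop}
\begin{proof}
If $\cA$ is weakly group-theoretical then $XX^*\in\cD$. So $X^*\cD X$ is Morita equivalent to $\cD$, and therefore lies in $\cD$. Thus $\ad(\cC)\subseteq\cD$, and $\cC$ is a group extension of a weakly group-theoretical category. The converse is clear.
\end{proof}

\begin{prop}\label{prop:red2}
Suppose the strongly simple subcategories of $\cC$ generate their Deligne product $\Lambda$. Then Theorem~\ref{thm:main}(2) holds for $\cC$.
\end{prop}
\begin{proof}
Let $Y$ be a simple summand of $X$, so that $X\in\cA Y$. Put $\cB=Y^*\cA Y$. It has the same dimension as $\cA$. We first show that it has the same fusion rules. This is clear if $Y$ is invertible, so suppose that $\dim Y>1$.

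Call a simple object $W$ \emph{free} if $W\not\subset Wa$ and $W\not\subset bW$ for all non-trivial simple $a\in\cA$ and $b\in\cB$. In that case $Wa$, $bW$ and $WY$ are simple, by Frobenius reciprocity. The unit is free, and $Y^n$ is not simple for large $n$. Hence some power $W=Y^n$ is free while $WY=YW$ is not.

If $WY\subset bWY$ then $bW\subset WYY^*$, and if $YW\subset YWa$ then $Wa\subset Y^*YW$. Either way $Wa\cong bW$ for some non-trivial simple $a$ and $b$. The objects $a\in\cA$ with $Wa\in\cB W$ thus form a non-trivial subcategory, which must be $\cA$. The rule $Wa\cong\theta(a)W$ now defines an embedding $\theta$ of fusion rings. It is onto because $\dim\cA=\dim\cB$. So $\cB$ is strongly simple.

Write $\Lambda=\cA\boxtimes\Lambda'$. The category $Y^*\Lambda Y$ is equivalent to the category of bimodules in $\Lambda$ over $YY^*\in\cA$, which is $\cB\boxtimes\Lambda'$. It is therefore generated by strongly simple subcategories, and equals $\Lambda$ by dimension. This gives a permutation $\sigma$ of the factors of $\Lambda$, with $\sigma(\cA)=\cB$ and $\sigma(\cR)\simeq\cR$ for every other factor $\cR$.

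Let $\Lambda_0$ be the product of the factors in the $\sigma$-orbit of $\cA$. Following this orbit from $\cB$ round to $\cA$ shows that $\Lambda_0\simeq\cA^{\boxtimes N}$. We have $X^*\Lambda_0X=Y^*\Lambda_0Y=\Lambda_0$, so $\ad(\cC)\subseteq\Lambda_0$. Equality holds because $\Lambda_0$ has no non-trivial grading. Since $XX^*\in\ad(\cC)$, the object $X$ is homogeneous, and so the universal grading group is cyclic.

Finally suppose $X\cong fg$. As in \cite{EM2}, the powers of $g$ give an invertible object in each component, so $\cC$ is a semi-direct product. The subcategory generated by the conjugates $g^{-k}\cA g^k$ satisfies the hypothesis of Lemma~\ref{lem:transport}(2), so it is all of $\Lambda_0$. Hence $g$ permutes the $N$ factors cyclically, and $N$ divides the order of the grading group.
\end{proof}

\section{Composites of simple categories}\label{sec:simple}

In this section we verify the hypothesis of Proposition~\ref{prop:red2}. The result is also used in Section~\ref{sec:wgt}.

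\begin{theorem}\label{thm:simple}
Distinct strongly simple subcategories of a fusion category generate their Deligne product.
\end{theorem}

We begin with the fusion rules. The study of a shortest relation between alternating words follows \cite{IMP}.

\begin{lemma}\label{lem:commute}
If $\cR_1\neq\cR_2$ are strongly simple subcategories of a fusion category, then $ab\cong ba$ for all $a\in\cR_1$ and $b\in\cR_2$.
\end{lemma}
\begin{proof}
In this proof a \emph{word} is a product of non-trivial simple objects taken alternately from $\cR_1$ and $\cR_2$. A \emph{relation} is a non-empty word containing $\one$. For a word $v=y_1\cdots y_k$ we have, counting $z$ with multiplicity,
\begin{equation}\label{eq:expand}
vv^*\cong\one\oplus\bigoplus_{j=1}^k\ \bigoplus_{\one\neq z\subset y_jy_j^*}y_1\cdots y_{j-1}\,z\,y_{j-1}^*\cdots y_1^*.
\end{equation}
Long words have large dimension and cannot be simple, so relations exist. A relation of odd length can be shortened, by rotating it and fusing its first and last letters. As $\cR_1\cap\cR_2=\Vect$, the shortest relations have length $2m$ with $m\ge2$.

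By \eqref{eq:expand}, words of length at most $m$ are simple. Also, two isomorphic words $u,v$ of length $m$ that start in the same category agree letter by letter. Otherwise $u^*v$ would be a sum of non-empty words of length less than $2m$.

Call a word $q$ of length $m-1$ \emph{good} if every word $tq$ of length $m$ is isomorphic to a word $qz$ of length $m$. We claim that $q$ is good as soon as some word $qy$ of length $m$ is isomorphic to a word $u$ of length $m$ starting in the other category. Let $x$ be the first letter of $u$, and let $t\neq\one$ be a simple summand of $xx^*$. Then $t\subset uu^*\cong(qy)(qy)^*$. By \eqref{eq:expand} and the minimality of $m$, we get $t\subset qzq^*$ with $z\subset yy^*$. Thus $tq\cong qz$. If $\cR$ is the category containing $y$, then the objects $t$ in the category of $x$ with $tq\in q\cR$ form a subcategory. It is non-trivial, so simplicity proves the claim.

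Cutting a shortest relation in half now produces a good word. If $y_1\cdots y_{m-1}$ is good, then by the claim so is every word $ty_1\cdots y_{m-2}$. By iteration, all words of length $m-1$ are good.

Take any word $ty_1\cdots y_{m-1}$. Since $y_1\cdots y_{m-1}$ and $(ty_1\cdots y_{m-2})^*$ are good, we have
\[ y_1\cdots y_{m-1}z\ \cong\ ty_1\cdots y_{m-1}\ \cong\ z'ty_1\cdots y_{m-2}\]
for some $z$ and $z'$. The outer words agree letter by letter. If $m\geq3$ this gives $y_2=t$. That is absurd, since $t$ and $y_2$ were arbitrary non-trivial simple objects of a category with at least two such objects. So $m=2$ and $z=t$, that is, $ty_1\cong y_1t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By induction it suffices to treat two subcategories $\cA$ and $\cB$ that intersect trivially, have no non-trivial gradings, and satisfy $ab\cong ba$.

For $b\in\Irr(\cB)$, the functors $a\mapsto ab$ and $a\mapsto ba$ on $\cA$ are fully faithful with the same image. So there is a tensor autoequivalence $\theta_b$ of $\cA$, with natural isomorphisms $\beta_{b,a}\colon ba\to\theta_b(a)b$ that are multiplicative in $a$.

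Let $b''\subset bb'$ be simple, and put $W=\Hom(b'',bb')$. Transporting the map $w\mapsto w\otimes\id_a$ along $\beta$ gives invertible elements
\[\rho_a\in\End(W)\otimes\Hom(\theta_{b''}(a),\theta_b\theta_{b'}(a)),\]
natural and multiplicative in $a$. For simple $a$, their classes in $\mathrm{PGL}(W)$ define a grading of $\cA$, which is trivial. Hence $\rho=\id_W\otimes\eta$ for a monoidal isomorphism $\eta\colon\theta_{b''}\to\theta_b\theta_{b'}$. The classes of the $\theta_b$ therefore define a grading of $\cB$, and we may take every $\theta_b$ to be the identity.

Now $\eta$ is a monoidal automorphism of $\id_\cA$. It is trivial because $\cA$ has no non-trivial grading. So $\beta$ is also multiplicative in $b$, and it makes the tensor product into a fully faithful tensor functor on $\cA\boxtimes\cB$.
\end{proof}

\section{Composites of weakly group-theoretical categories}\label{sec:wgt}

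This section proves Theorem~\ref{thm:join}. By (E2), subcategories correspond to algebras in the centre, so we fix a non-degenerate braided fusion category $\cZ$. We first describe the relative positions of two algebras in $\cZ$. We then show that certain Tannakian subcategories always centralise each other. Condensing all of them repeatedly gives a canonical extension of any algebra, inside which the theorem can be proved.

\subsection*{Positions}

Let $L$ and $M$ be algebras, and let $\mu$ denote multiplication. For $Y\in\cZ$ put $h(Y)=\Hom(\one,Y\otimes M)$. For $u\in h(Y)$ and $v\in h(Y')$ put
\[u*v=(\id_{Y\otimes Y'}\otimes\mu_M)(\id_Y\otimes v\otimes\id_M)u\ \in\ h(Y\otimes Y').\]
This product is associative. Sliding $u$ over $v$ and using the commutativity of $M$ gives
\begin{equation}\label{eq:slide}
(c_{Y,Y'}\otimes\id_M)(u*v)=v*u.
\end{equation}
So $*$ followed by $\mu_L$ makes $h(L)$ a commutative $\mathbb C$-algebra.

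\begin{dfn}
A \emph{position} from $L$ to $M$ is a character of $\Hom(\one,L\otimes M)$. We write $P(L,M)$ for the finite set of positions, and $\Stab(x)$ for the stabiliser of $x\in P(L,M)$ in $\Aut(L)$.
\end{dfn}

For $L=M$ this is a form of the hypergroup of Bischoff \cite{Bi}. If $Z$ is an $L$-$M$-bimodule, let $Y\triangleright Z$ be the bimodule $Y\otimes Z$, where $L$ passes $Y$ using $c_{L,Y}$.

\begin{lemma}\label{lem:pos}
Each simple $L$-$M$-bimodule determines a position, and every position occurs. Two simple bimodules $Z,Z'$ have the same position if and only if $Z'\subset Y\triangleright Z$ for some $Y$.
\end{lemma}
\begin{proof}
Give $\Omega=L\otimes M$ the associative product defined using $c_{L,M}^{-1}$. Moving the left action to the right with $c_{L,Z}$ identifies bimodules with right $\Omega$-modules, and $Y\triangleright Z$ with $Y\otimes Z$. Left and right multiplication by $u\in h(L)$ on $\Omega$ both equal $(\mu_L\otimes\mu_M)(\id_L\otimes u\otimes\id_M)$, because $L$ and $M$ are commutative. So $h(L)=\End_\Omega(\Omega)$ is central in $\Omega$. It therefore acts on a simple module $Z$ by a character, and on $Y\otimes Z$ by the same character.

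The category of bimodules is semisimple, so $e\Omega$ is a simple module for each primitive idempotent $e\in h(L)$. Any simple $Z$ on which $e$ acts as $1$ is a quotient of $Z\otimes e\Omega$. The lemma follows, since $Z'\subset Y\triangleright Z$ defines an equivalence relation.
\end{proof}

We have $(Y\triangleright Z)\otimes_MZ'\cong Y\triangleright(Z\otimes_MZ')\cong Z\otimes_M(Y\triangleright Z')$. Hence the positions of the summands of $Z\otimes_MZ'$ depend only on the positions $x,y$ of $Z,Z'$. We write $xy$ for this non-empty set. This product is associative. Duals also descend to positions, and
\[z\in xy\iff y\in x^*z\iff x\in zy^*.\]

For an embedding $\iota\colon K\to L$, let $[\iota]\in P(K,L)$ be the position of the bimodule $L$. It is the character $u\mapsto\mu_L(\iota\otimes\id)u$. As the pairing $L\otimes L\to L\to\one$ is non-degenerate, $[\iota]$ determines $\iota$. In particular
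\begin{equation}\label{eq:trivstab}
\Stab([\iota])=1.
\end{equation}
Multiplication by $[\iota]$ on the left, or by $[\iota]^*$ on the right, is restriction of characters. If $\iota$ is Galois with group $G$, then the fibres of these restriction maps are the $G$-orbits. In that case we call $[\iota]$ and $[\iota]^*$ \emph{Galois letters}.

Now let $\cE_1,\cE_2\subseteq\cZ(F)$ be pointed Tannakian subcategories. Let $j_i\colon F\to F_i$ be their regular algebras, with abelian Galois groups $V_i$, so that $\Irr(\cE_i)=\widehat V_i$. Suppose the double braiding is a perfect pairing between $\widehat V_1$ and $\widehat V_2$. It identifies $\widehat V_2$ with $V_1$, and so gives a perfect pairing between $V_1$ and $V_2$. The next lemma says that a small stabiliser on one side forces a large one on the other.

\begin{lemma}\label{lem:dual}
If $z_1\in P(F_1,M)$ and $z_2\in P(F_2,M)$ restrict to the same $y\in P(F,M)$, then $(\Stab(z_2)\cap V_2)^\perp\le\Stab(z_1)\cap V_1$, and likewise with the indices exchanged.
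\end{lemma}
\begin{proof}
Let $e_i\in\widehat V_i$ be trivial on $\Stab(z_i)\cap V_i$. We must show that $e_1$ centralises $e_2$. For local $F$-modules, $*$ induces associative products $h(Y)\otimes h(Y')\to h(Y\otimes_FY')$.

Let $1_y\in h(F)$ be the primitive idempotent of $y$. Then $1_yh(F_i)$ is the algebra of functions on the orbit $V_iz_i$. By the choice of $e_i$, its component $1_yh(e_i)$ contains a nowhere vanishing function $u_i$. Let $u_i'\in 1_yh(e_i^{-1})$ be its inverse. Then $u_1'(u_1u_2)u_2'=1_y$, so $u_1u_2\neq0$. By \eqref{eq:slide}, the double braiding of $e_1$ and $e_2$ fixes $u_1u_2$. It is a scalar, so it equals $1$.
\end{proof}

Next let $\cR\subseteq\cZ_L$ be a Deligne product of strongly simple categories with $\cR\cap\cZ(L)=\Vect$. We denote a simple object of $\cR$ and its position by the same letter. Call $x\in P(L,M)$ \emph{left reduced} for $\cR$ if $x\notin rx$ for all simple $r\neq\one$. Call $x$ \emph{right reduced} for a similar category $\cR'\subseteq\cZ_M$ if $x^*$ is left reduced for $\cR'$.

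\begin{lemma}\label{lem:steps}
\begin{enumerate}
\item[(1)] The position $[\id_L]$ is left reduced. If $x$ is left reduced, then the sets $rx$ for $r\in\Irr(\cR)$ are distinct single positions, and $x$ is the only left reduced one among them.
\item[(2)] Let $\ell$ be a Galois letter and $x'\in x\ell$. Then one of $\Stab(x)$, $\Stab(x')$ is a normal subgroup of the other. Moreover $x'$ is left reduced if and only if $x$ is.
\item[(3)] Let $x$ be right reduced and $r'\in\Irr(\cR')$. Then $\Stab(xr')=\Stab(x)$. If $x$ is left reduced and $xr'$ is not, then $\cR$ has a factor whose simple objects are fixed by every $g\in\Stab(x)$ that preserves $\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $r\in\cR$ is a summand of some $Y\triangleright L$, then its left action is induced both by $c_{L,r}$ and by $c_{r,L}^{-1}$. So $r$ is local, and hence trivial. This proves the first claim.

Let $x$ be left reduced and represented by $Z$. Then $\End(rZ)=\Hom(Z,r^*rZ)=\mathbb C$, so $rx$ is a single position. If $rx=sx$ then $x\in s^*rx$, so $r=s$. If $r\neq\one$, choose a non-trivial simple $s\subset rr^*$. Then $r\subset sr$, so $rx$ is not left reduced.

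(2) By symmetry, suppose $x'$ is the restriction of $x$ along a Galois embedding with group $G$. The action of $G$ on the right commutes with left multiplication. So $\Stab(x')$ acts on the orbit $xG$, with kernel $\Stab(x)$.

We have $x'\in rx'$ exactly when $rx$ meets $xG$. So $x$ is left reduced if $x'$ is. If $x$ is left reduced then so is every member of $xG$. By (1), $rx$ then meets $xG$ only for $r=\one$.

(3) If $g$ fixes $xr'$, then $gx$ is a right reduced member of $x\cR'$, so $gx=x$. The other inclusion is clear.

Suppose $xr'\in rxr'$ with $r\neq\one$. Then $rx\in x\cR'$. The simple objects $r$ with this last property span a subcategory of $\cR$, which therefore contains a factor. An element $g\in\Stab(x)$ fixes each member of $x\cR'$. For such $r$ we get $g(r)x=g(rx)=rx$, and so $g(r)=r$.
\end{proof}

\subsection*{Anchored subcategories}

\begin{dfn}
Let $L$ be an algebra and $H\le\Aut(L)$. The pair $(L,H)$ is \emph{anchored} if it is of one of the following two kinds.
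\begin{enumerate}
\item[(I)] We have $H\cap\Fit(\Aut(L))=1$.
\item[(II)] There is an $H$-stable Deligne product $\cR\subseteq\cZ_L$ of strongly simple categories, with $\cR\cap\cZ(L)=\Vect$, such that $H$ acts faithfully on $\Irr(\cR)$.
\end{enumerate}
A Tannakian subcategory $\cE\subseteq\cZ(F)$ is \emph{anchored} if there are an anchored pair $(L,H)$ and a tower $L^H\to F$ such that $\Rep(H)\subseteq\cZ(L^H)$ centralises $F$, and its image in $\cZ(F)$ generates $\cE$.
\end{dfn}

The following is immediate from the definition and (E1).
\begin{itemize}
\item[($\ast$)] If $\cE\subseteq\cZ(F)$ is anchored and centralises a Tannakian subcategory with regular algebra $F'$, then the image of $\cE$ in $\cZ(F')$ is anchored.
\end{itemize}

Our main technical result is the next one.

\begin{theorem}\label{thm:key}
Any two anchored subcategories of $\cZ(F)$ centralise each other.
\end{theorem}

If they did not, we would find a closed path of bimodules such that no power of it contains the unit. We split the argument into four steps.

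\begin{proof}
\textbf{Step 1: the path.} Choose a counterexample $\cE_1,\cE_2\subseteq\cZ(F)$ with $\dim F$ maximal. No non-trivial simple object of $\cE_1$ centralises $\cE_2$. Otherwise we could pass to the regular algebra of the subcategory of all such objects, and ($\ast$) would give a larger counterexample. The same holds with the indices exchanged.

In particular $\cE_1\cap\cE_2=\Vect$. So for simple $e_i\in\cE_i$ the product $e_1e_2$ is simple, and the double braiding on it is a scalar. Then $e_1e_1^*$ centralises $\cE_2$, so $e_1$ is invertible, and similarly so is $e_2$. We are thus in the setting of Lemma~\ref{lem:dual}, with $V_i\neq1$, and we keep its notation.

Let $(L_i,H_i)$ be the anchored pair giving $\cE_i$. At each stage of the tower $L_i^{H_i}\to F$, take the regular algebra of the image of $\Rep(H_i)$. That image centralises the Tannakian subcategory defining the next stage, so the two generate a Tannakian subcategory. Hence each of these regular algebras is Galois over the previous one, and we obtain a tower $\iota_i\colon L_i\to F_i$. The functor $\Rep(H_i)\to\cE_i$ is restriction to a subgroup. Thus $\iota_i$ identifies $V_i$ with a subgroup of $H_i$, and is $V_i$-equivariant.

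For $\{i,k\}=\{1,2\}$ put
\[T_i=[\iota_i]\,[j_i]^*\,[j_k]\,[\iota_k]^*.\]
We regard $T_i$ as a word in Galois letters, leading from $L_i$ to $L_k$. Note that $T_k=T_i^*$. Restriction can only enlarge stabilisers in $V_i$, so Lemma~\ref{lem:dual} gives
\begin{equation}\label{eq:dual}
x\in T_ix'\quad\Longrightarrow\quad(\Stab(x')\cap V_k)^\perp\le\Stab(x).
\end{equation}

Consider a position $x$ in an initial segment of $T_i$. If the segment ends before $F$, then $x$ comes from an embedding, and $\Stab(x)=1$. If it ends at $F$, then $\Stab(x)=\{g:\iota_ig\in V_i\iota_i\}=V_i$. If it ends later, then $x\in T_i[\iota]$ for an embedding $\iota$ of $L_k$, and $V_i\le\Stab(x)$ by \eqref{eq:trivstab} and \eqref{eq:dual}. By Lemma~\ref{lem:steps}(2), the group $V_i$ is then subnormal in $\Stab(x)$.

Fix a prime $p$ dividing $|V_i|$, and replace $V_1$ and $V_2$ by their Sylow $p$-subgroups. Both \eqref{eq:dual} and the subnormality just proved remain true.

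\medskip
\textbf{Step 2: the turns.} We choose subgroups $U_i^-<U_i^+\le V_i$ and $Q_i\trianglelefteq N_i\le\Aut(L_i)$ with
\begin{equation}\label{eq:sections}
U_2^\pm=(U_1^\mp)^\perp,\qquad U_i^+\le N_i,\qquad U_i^+\cap Q_i=U_i^-.
\end{equation}
Put $\overline V_i=U_i^+Q_i/Q_i$, which is non-trivial. We also choose a \emph{turn} $t_i$, subject to a condition depending on the kind of $(L_i,H_i)$.
\begin{enumerate}
\item[(I)] Here $t_i\in N_i$. Whenever $\overline V_i$ is subnormal in $K\le N_i/Q_i$, the conjugates of $K$ by $t_i^{\pm1}$ meet $\overline V_i$ trivially.
\item[(II)] Here $N_i=U_i^+$ and $Q_i=U_i^-$. The turn is a simple object of $\cR_i$, the product of one $V_i$-orbit of factors of the category in the definition. Its stabiliser in $N_i$ lies in $Q_i$.
\end{enumerate}

Suppose both pairs are of kind (I). Choose data satisfying \eqref{eq:sections} and $O_p(N_i/Q_i)=1$, with $|N_1/Q_1|+|N_2/Q_2|$ minimal. Such data exist: take $U_i^+=V_i$, $U_i^-=1$, $N_i=\Aut(L_i)$ and $Q_i=O_p(N_i)$. Suppose $\overline V_i$ were not subnormal in some proper subgroup $K$ of $N_i/Q_i$ containing it. Then we could replace $N_i/Q_i$ by $K/O_p(K)$, enlarging $U_i^-$ and shrinking $U_k^+$ accordingly. This contradicts minimality. So Lemma~\ref{lem:group} supplies the turns.

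Otherwise we may assume that the first pair is of kind (II). Choose $\cR_1$ and $t_1$ so that $V_1$ does not fix $t_1$. Let $U_1^+=V_1$, and let $U_1^-$ be a maximal subgroup containing the stabiliser of $t_1$. Then $U_2^-=1$, and $U_2^+=\langle v\rangle$ has order $p$. If the second pair is of kind (II), choose $\cR_2$ and $t_2$ with $v(t_2)\neq t_2$. If it is of kind (I), take $N_2=\Aut(L_2)$ and $Q_2=1$. By the Baer--Suzuki theorem there is $t_2$ such that $\langle v,v^{t_2}\rangle$ is not a $p$-group. A group in which $\langle v\rangle$ is subnormal then contains neither $v^{t_2}$ nor $v^{t_2^{-1}}$, as required.

For a position $x$ starting at $L_i$, put
\[\kappa(x)=(\Stab(x)\cap N_i)Q_i/Q_i.\]
We claim that
\begin{equation}\label{eq:pong}
x\in T_ix'\ \text{ and }\ \kappa(x')\cap\overline V_k=1\quad\Longrightarrow\quad\overline V_i\le\kappa(x).
\end{equation}
Indeed, $J=\Stab(x')\cap V_k$ satisfies $J\cap U_k^+\le U_k^-$. Taking annihilators gives $U_i^+=(J^\perp\cap U_i^+)U_i^-$, and $J^\perp\le\Stab(x)$ by \eqref{eq:dual}.

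\medskip
\textbf{Step 3: ping-pong.} We regard the turns as letters, with $t_i^*=t_i^{-1}$ in kind (I). A turn of kind (I) is a Galois letter. An \emph{admissible word} from $L_i$ is a finite initial segment of
\[T_i\,s_1\,T_k\,s_2\,T_i\,s_3\cdots,\]
where each $s_n$ is the turn at the algebra concerned, or its dual. We prove the following by induction on the length of an admissible word $w$ from $L_i$, for both values of $i$ and all $x\in w$.
\begin{enumerate}
\item[(a)] In kind (I), either $\kappa(x)=1$ or $\overline V_i$ is subnormal in $\kappa(x)$. In kind (II), $x$ is left reduced for $\cR_i$.
\item[(b)] If $s$ is $t_i$ or $t_i^*$, then $sx$ is a single position, and $\kappa(sx)\cap\overline V_i=1$.
\item[(c)] If $w$ begins with the whole of $T_i$, then $\overline V_i\le\kappa(x)$.
\end{enumerate}

First, (a) implies (b). In kind (I) this is the condition on the turn. In kind (II), suppose $g\in N_i$ fixes $sx$, so that $g(s)(gx)=sx$. Then $gx$ is a left reduced member of $\cR_ix$. Lemma~\ref{lem:steps}(1) gives $gx=x$ and then $g(s)=s$. So $g\in Q_i$.

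If $w$ is an initial segment of $T_i$, then (a) and (c) follow from Step 1 and Lemma~\ref{lem:steps}(1),(2). Otherwise $w=T_isw'$, where $w'$ is a shorter admissible word from $L_k$, possibly empty. Then (c) follows from (b) for $w'$ and \eqref{eq:pong}.

It remains to prove (a) in this case. Write $w=w_0\ell$, where $\ell$ is the last letter, and choose $x_0\in w_0$ with $x\in x_0\ell$. Both (a) and (c) apply to $x_0$.

Suppose $\ell$ is a Galois letter. In kind (II), Lemma~\ref{lem:steps}(2) shows that $x$ is left reduced. In kind (I), it shows that one of $\kappa(x_0)$, $\kappa(x)$ is normal in the other. Both contain $\overline V_i$, which is subnormal in the first. So it is subnormal in the second.

Suppose instead that $\ell$ is a turn of kind (II). Then $w_0^*$ is an admissible word shorter than $w$, so $x_0$ is right reduced. Lemma~\ref{lem:steps}(3) gives $\kappa(x)=\kappa(x_0)$, which proves (a) if $(L_i,H_i)$ is of kind (I). If it is of kind (II), use (c) to choose $g\in\Stab(x_0)\cap N_i$ outside $Q_i$. Were $x$ not left reduced, $g$ would fix all simple objects of one factor of $\cR_i$. As $V_i$ is abelian and transitive on the factors, $g$ would then fix $t_i$. This contradicts $g\notin Q_i$, and completes the induction.

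\medskip
\textbf{Step 4: the contradiction.} The word $T_1t_2T_2t_1$ is represented by a non-zero object in the fusion category of $L_1$-bimodules. Some positive power of this object contains the unit \cite[Lemma 3.7.6]{EGNO}. So (c) gives $\overline V_1\le\kappa([\id_{L_1}])$, contradicting \eqref{eq:trivstab}.
\end{proof}

\subsection*{Closures}

Call $F\to F'$ a \emph{step} if $F'$ is the regular algebra of a non-trivial anchored subcategory of $\cZ(F)$. A \emph{closure} of $F$ is the end $F\to M$ of a sequence of steps that cannot be continued. Closures exist, because the dimensions of algebras in $\cZ$ are bounded.

\begin{lemma}\label{lem:closure}
The closure $M$ of $F$ is unique up to an isomorphism that is the identity on $F$. Every automorphism of $F$ extends to $M$, and $M^{\Aut(M)}\subseteq F^{\Aut(F)}$.
\end{lemma}
\begin{proof}
Consider two steps $F\to F_1$ and $F\to F_2$. By Theorem~\ref{thm:key}, the two anchored subcategories generate a Tannakian subcategory. By ($\ast$), its regular algebra is reached from each $F_i$ in at most one step. Uniqueness now follows by downward induction on $\dim F$.

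Precomposing a step with an automorphism gives a step. So if $\phi\colon F\to M$ is a closure and $g\in\Aut(F)$, then $\phi g$ is also a closure. By uniqueness, $g$ extends to $M$.

This applies to every algebra in the sequence from $F$ to $M$. Descending through the Galois steps gives $M^{\Aut(M)}\subseteq F$, and then $M^{\Aut(M)}\subseteq F^{\Aut(F)}$.
\end{proof}

Call an algebra $K$ \emph{tame} if $\cZ(K)$ is weakly group-theoretical. By (E1), any algebra containing a tame algebra is tame. Anchored pairs arise from tame algebras as follows.

\begin{lemma}\label{lem:minimal}
Let $K$ be a maximal proper subalgebra of $L$, and suppose $K$ is tame. Then there is an anchored pair $(\widetilde L,H)$ with $\widetilde L^H=L$, such that either
\begin{enumerate}
\item[(1)] $K=\widetilde L^G$ for some $G\le\Aut(\widetilde L)$, or
\item[(2)] $\cZ(K)_{\widetilde L}$ has a subcategory $\Rep(S)$, with $S$ non-abelian simple, that meets $\cZ(L)_{\widetilde L}$ trivially.
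\end{enumerate}
\end{lemma}
\begin{proof}
We work in $\cY=\cZ(K)$, where $L$ is a minimal non-trivial algebra.

Suppose first that $L$ generates a Tannakian subcategory $\Rep(G)$. Then $L=\Fun(G/H)$ for a maximal subgroup $H$ containing no non-trivial normal subgroup of $G$. The Fitting subgroup of a primitive permutation group is trivial or regular, so $H\cap\Fit(G)=1$. Put $\widetilde L=\Fun(G)$. As $G\cap\Fit(\Aut(\widetilde L))\le\Fit(G)$, the pair $(\widetilde L,H)$ is anchored of kind (I), and (1) holds.

From now on suppose that $L$ lies in no Tannakian subcategory. Let $\Rep(G)\subseteq\cY$ be a maximal Tannakian subcategory. The part of $L$ lying in $\Rep(G)$ is a proper subalgebra, and so is trivial. Thus the free module functor embeds $\Rep(G)$ in $\cY_L$. Define $N\trianglelefteq G$ by $\Rep(G)\cap\cY(L)=\Rep(G/N)$. This is the subcategory of objects that centralise $L$.

Local modules commute with all objects of $\cY_L$. So for $N_1\trianglelefteq G$ inside $N$, the subcategory generated by $\Rep(G/N_1)$ and $\cY(L)$ has dimension $[N:N_1]\dim\cY(L)$, by \cite[Lemma 3.38]{DGNO}. By (E2) and the minimality of $L$, either $N=1$, or $N$ is a minimal normal subgroup of order $\dim L$.

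\medskip
\textbf{Case: $N=1$.} The image $L'$ of $L$ in the core of $\cY$ is a non-trivial $G$-stable algebra. Its invertible summands generate a $G$-stable Tannakian subcategory, so the unit is the only one. By Theorem~\ref{thm:core} the core has an Ising factor, and all other simple summands of $L'$ have dimension $\sqrt2$. The Ising grading then gives an involution of $L'$ with trivial fixed subalgebra. So $\dim L'=2$, which is impossible.

\medskip
\textbf{Case: $N\neq1$ is abelian.} Let $L'$ be the image of $L$ in $\cY(\Fun(G/N))$. It is an algebra of dimension $|N|$. The image of $\Rep(G)$ there is the pointed category $\Rep(N)$. Double braiding with it defines an action of $\widehat N$ on $L'$, which is faithful by the definition of $N$. By (E3), $L'$ is the regular algebra of a Tannakian subcategory. So the category generated by $L$ has a braided tensor functor to a Tannakian category, and is itself Tannakian. This was excluded.

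\medskip
\textbf{Case: $N=S^n$ with $S$ non-abelian simple.} Put $C=C_G(N)$ and $H=G/NC$. The algebra $\widetilde L=L\otimes\Fun(H)$ in $\cY$ is Galois over $L$ with group $H$. The $\Fun(H)$-modules in $\Rep(G)\subseteq\cY_L$ form a subcategory $\Rep(N\times C)\subseteq\cY_{\widetilde L}$, on which $H$ acts by conjugation. Let $\cR=\Rep(N)=\Rep(S)^{\boxtimes n}$.

The $L$-module underlying a non-trivial simple $r\in\cR$ is $\operatorname{Ind}_{NC}^Gr$. It does not lie in $\Rep(G/N)$, so it is not local. Thus $\cR$ meets $\cZ(L)_{\widetilde L}$, and hence $\cZ(\widetilde L)$, trivially.

Finally, $H$ embeds in $\operatorname{Out}(N)$. By Feit and Seitz \cite[Theorem C]{FS}, an automorphism of a finite simple group that preserves every conjugacy class is inner. So $H$ acts faithfully on $\Irr(\cR)$. The pair is anchored of kind (II), and (2) holds.
\end{proof}

\begin{prop}\label{prop:local}
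Any two tame maximal proper subalgebras $K_1,K_2$ of an algebra $L$ contain a common tame subalgebra.
\end{prop}
\begin{proof}
Let $M$ be the closure of $L$, and put $\Gamma=\Aut(M)$. Then $M$ is tame. Let $\Lambda\subseteq\cZ_M$ be generated by all subcategories equivalent to $\Rep(S)$ for some non-abelian simple group $S$. By Theorem~\ref{thm:simple} it is their Deligne product, so it is weakly group-theoretical.

Since $\cZ(M)$ lifts to the centre of $\cZ_M$, the subcategory generated by $\Lambda$ and $\cZ(M)$ is the image of a tensor functor from $\Lambda\boxtimes\cZ(M)$. So it is weakly group-theoretical, and it is clearly $\Gamma$-stable. By (E1) and (E2) it equals $\cZ(M_0)_M$ for a tame $\Gamma$-stable subalgebra $M_0$. Put $K=M_0^\Gamma$. This algebra is tame by (E1) and (E3). By Lemma~\ref{lem:closure} it is a subalgebra of $L$, and does not depend on how the closure was formed.

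We show that $K\subseteq K_i$. Apply Lemma~\ref{lem:minimal} to $K_i\subset L$. The embedding $L\to\widetilde L$ is a step or an isomorphism, so we may assume that $M$ is the closure of $\widetilde L$. In case (1), Lemma~\ref{lem:closure} gives $K\subseteq M^\Gamma\subseteq\widetilde L^G=K_i$.

In case (2), consider the functor $r\mapsto r\otimes_{\widetilde L}M$ on $\Rep(S)$. It is fully faithful, because $M$ is a local $\widetilde L$-module containing the unit once, and $\Rep(S)$ has no non-trivial local simple objects. Its image lies in $\Lambda$ and in $\cZ(K_i)_M$. The image does not lie in $\cZ(L)_M$, since $r\otimes_{\widetilde L}M$ contains $r$ as an $\widetilde L$-module.

As $K_i$ is maximal in $L$, this image and $\cZ(L)_M$ generate $\cZ(K_i)_M$. Both lie in $\cZ(K)_M$. So $K\subseteq K_i$ by (E2).
\end{proof}

We finish with a maximal intersection argument familiar from finite group theory.

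\begin{proof}[Proof of Theorem~\ref{thm:join}]
Let $\cZ$ be the centre of the fusion category $\cC$, and let $I$ be its canonical Lagrangian algebra, so that $\cC\simeq\cZ_I$. By (E1) and (E2), the weakly group-theoretical subcategories of $\cC$ correspond to the tame subalgebras of $I$.

Suppose $\cC$ has two distinct maximal weakly group-theoretical subcategories. Choose such a pair $\cA_1,\cA_2$ for which $\cD=\cA_1\cap\cA_2$ has the largest dimension. Let $\cB_i\subseteq\cA_i$ be minimal among the subcategories properly containing $\cD$. By Proposition~\ref{prop:local}, both $\cB_1$ and $\cB_2$ lie in some maximal weakly group-theoretical subcategory $\cA_3$. Then $\cA_3\cap\cA_i$ is larger than $\cD$ for $i=1,2$. Hence $\cA_1=\cA_3=\cA_2$, a contradiction. So $\cC$ has a largest weakly group-theoretical subcategory.
\end{proof}

\section{The classification result}\label{sec:class}

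\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Proposition~\ref{prop:red1} and Theorem~\ref{thm:join}. Part (2) follows from Proposition~\ref{prop:red2} and Theorem~\ref{thm:simple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $X$ be the generator and $\cA$ its even part. Calegari, Morrison and Snyder \cite{CMS} showed that the only dimensions of objects in fusion categories in the interval $(2,76/33]$ are
\[\frac{\sqrt3+\sqrt7}{2},\quad\sqrt5,\quad1+2\cos\frac{2\pi}7,\quad\frac{1+\sqrt5}{\sqrt2},\quad\frac{1+\sqrt{13}}2.\]
So $d$ is $2$, $\sqrt5$ or $1+2\cos(2\pi/7)$. As $d<1+\sqrt2$, either $X$ is simple, or it is a sum of two invertible objects.

\medskip
\textbf{Case: $d=2$.} We show that $\cA$ is weakly group-theoretical. We may assume that $X$ is simple. Multiplication by $X$ defines a finite connected bipartite graph on the simple objects of $\cA$ and $\cA X$. Their dimensions form a positive eigenvector with eigenvalue $2$ and smallest entry $1$. So the graph is an affine Dynkin diagram, and it is of type $D$ or $E$ because the entry $2$ occurs.

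In type $E$ the dimension of $\cA$ is $12$, $24$ or $60$. All fusion categories of these dimensions are weakly group-theoretical \cite[Theorems 1.6 and 9.16]{ENO}.

In type $D$, the invertible summands of $XX^*$ form a group of order $2$ or $4$. So $XX^*$ contains a separable associative algebra $Q=\one\oplus g$, and $X$ is a left $Q$-module. In the fusion category $\cC'$ of $Q$-bimodules, both $X\otimes X^*$ and $Q\otimes Q$ have dimension $2$ and contain the unit. They therefore lie in the pointed part $\cD$ of $\cC'$. Apply Lemma~\ref{lem:transport}(1) to $Z=Q$, viewed as a $Q$-$\one$-bimodule. The subcategory $Z^*\cD Z\subseteq\cC$ is Morita equivalent to $\cD$ and contains $XX^*$. So $\cA$ is weakly group-theoretical.

\medskip
\textbf{Case: $d=\sqrt5$.} The object $X$ defines an irreducible finite depth subfactor of index $5$ with even part $\cA$. By \cite{IMPPS}, every such subfactor is a group-subgroup subfactor or the dual of one. So $\cA$ is group-theoretical.

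\medskip
In both of these cases $\cC$ is weakly group-theoretical by Theorem~\ref{thm:main}(1). The dimensions of the simple objects of $\cC$, of its centre, and of the core of its centre are then square roots of integers. A sum of such square roots lies in $\mathbb Q(d)$ only if each term does. Starting from the powers of $X$, we see in turn that all these dimensions lie in $\mathbb Q(d)$.

So the core has no Ising factor, and it is pointed by Theorem~\ref{thm:core}. It is Witt trivial, so it is the centre of a fusion category $\cD$ \cite[Section 5]{DMNO}, which must be pointed. By \cite[Proposition 2.9]{ENO}, the category $\cC$ is Morita equivalent to a group extension of $\cD$.

\medskip
\textbf{Case: $d=1+2\cos(2\pi/7)$.} By \cite{AMP} there are two irreducible finite depth standard invariants of index $d^2$. They are generated by the three-dimensional representations in $SU(2)_5$ and $SU(3)_4$. The category $SU(3)_4$ is the Deligne product of its adjoint subcategory $PSU(3)_4$ and a pointed category. Hence $\cA$ is $PSU(2)_5$ or $PSU(3)_4$, and $XX^*\cong ff^*$ as associative algebras, for an object $f\in\cA$ of dimension $d$.

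The module category $\cA X$ is therefore equivalent to $\cA$, with $X$ corresponding to $f$. The object $g$ corresponding to $\one$ satisfies $X\cong fg$, so it is invertible. The two possibilities for $\cA$ are simple and not pointed, with three and five simple objects respectively. So Theorem~\ref{thm:main}(2) applies.

Conversely, in any such semi-direct product, take $f$ in one factor and let $g$ be the generator of $\Z{NM}$. The category generated by $fg$ contains $ff^*$. So it contains that factor, and hence $g$ and all the other factors.
\end{proof}

\end{document}
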